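\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thr}{Theorem}
\newtheorem{lem}[thr]{Lemma}

\theoremstyle{definition}
\newtheorem{prob}[thr]{Problem}

\def\F{\mathcal{F}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\Z{\mathcal{Z}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\exc}{exc}

\begin{document}

\title[Exact nonnegative factorization over a subfield]{Exact nonnegative factorization over a subfield has exponent $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a matrix over a subfield $\F\subset\R$ whose conventional and nonnegative ranks both equal $r$. We show that $A$ is a sum of at most $\sqrt2\,r^{3/2}+2r$ rank-one matrices with nonnegative entries in $\F$. This bound is optimal up to a power of $\log r$ for $\F=\Q$ and for every other finitely generated field.
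\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a matrix with nonnegative entries in a field $\F\subset\R$. The \textit{nonnegative rank of $A$ with respect to $\F$}, written $\rank_+(A,\F)$, is the least number of nonnegative rank-one matrices over $\F$ that add up to $A$. Clearly,
$$\rank(A)\leqslant\rank_+(A,\R)\leqslant\rank_+(A,\F).$$
Deciding whether the first inequality is an equality is the \textsc{exact nmf} problem of Vavasis~\cite{Vav}, which is equivalent to finding a simplex nested between two given polytopes. Cohen and Rothblum~\cite{CR} asked whether the second inequality can be strict, and a quantitative form of their question was posed in~\cite{Dag}.

The first example was found by Shitov~\cite{Sh1}, who constructed a number field $\F$ and a matrix $A$ satisfying
\begin{equation}\label{eqSh}
5=\rank(A)=\rank_+(A,\R)<\rank_+(A,\F)=6.
\end{equation}
Nothing of this kind happens in nonnegative rank at most three~\cite{KRS}. Examples over $\Q$ were given in~\cite{CKMSW, Sh2} and followed by a universality theorem~\cite{Sh3}, but these results do not cover the case $\rank(A)=\rank_+(A,\R)$. In this case, the existence of a rational example is stated as an open problem in~\cite{DHM, Sh1}.

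We determine, up to a polylogarithmic factor, how large the gap in~\eqref{eqSh} can become.

\begin{thr}\label{thmain}
Let $\F\subset\R$ be a field.

\noindent (I) If a nonnegative matrix $A$ over $\F$ satisfies $\rank(A)=\rank_+(A,\R)=r$, then
$$\rank_+(A,\F)\leqslant\sqrt2\,r^{3/2}+2r.$$

\noindent (II) If $\F$ is finitely generated, then, for every sufficiently large $r$, there is a nonnegative integer matrix $A$ such that $\rank(A)=\rank_+(A,\R)=r$ and
$$\rank_+(A,\F)\geqslant r^{3/2}/(\log r)^c,$$
where $c$ is an absolute constant.
\end{thr}

In particular, item (II) applies to $\Q$ and to the field in~\eqref{eqSh}.

Let us comment on the proof. For item (I), we round a real factorization and distribute the error, which lies in a space of dimension at most $r^2$, among the $r$ terms. For item (II), we work with the field generated by the square roots of $t$ primes. The main step is a matrix $B$ whose decompositions with prescribed zeros need $t^{O(1)}$ terms over this field and at least $2^{t-1}$ terms over $\F$. It matters here that the lower bound is comparable to the degree $2^t$ of the field, because a bound with a smaller base would lead to an exponent below $3/2$. We then pack $4^t$ copies of $B$ into a matrix whose conventional and nonnegative ranks are equal and at most $4^tt^{O(1)}$.

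Several earlier ideas are used on the way. Lemma~\ref{lemFl} is a variant of an argument of Flanders~\cite{Fl}. Section~\ref{secroots} belongs to the study of stability in the rank metric~\cite{BBG, EG}, and statements close to Lemma~\ref{lemlin}(a) appear in~\cite{KP, MPR}; we need a loss that is polynomial in the number of matrices. Section~\ref{secB} is a lifting argument with the index gadget of~\cite{RM}, in the spirit of the theorem of Pitassi and Robere~\cite{PR} on span programs. It uses spread sets as in~\cite{GGKS, LMMPZ} and a dimension count going back to Smolensky~\cite{Smo}. Lemma~\ref{lemH} is a non-symmetric relative of the nearly orthogonal sets of Alon and Szegedy~\cite{AS}. We prove all these lemmas in the form in which we need them.

The paper is organized as follows. Section~2 contains the proof of item (I). In Section~3, we show that almost commuting square roots of $t$ primes need dimension at least $2^{t-1}$, and in Section~4 we turn this into a rank bound for a family of matrices. The matrix $B$ is constructed in Section~5, and the proof of item (II) is completed in Section~6. In Section~7, we restate the result for nested polytopes and say what remains open.

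\section{The upper bound}

We begin with a lemma on spaces of maps of bounded rank, which is used in both parts of the proof.

\begin{lem}\label{lemFl}
Let $\mathcal N\subset\mathcal L$ be linear spaces of maps between two finite-dimensional $\F$-spaces. Assume that every coset of $\mathcal N$ in $\mathcal L$ contains a map of rank at most $e$. Then there is $\varphi\in\mathcal L$ of rank at most $e$ such that every coset contains a map $\psi$ with $\psi(\ker\varphi)\subset\im\varphi$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the set of maps in $\mathcal L$ of rank at most $e$. Its image in $(\mathcal L/\mathcal N)\otimes\mathbb C$ is Zariski dense, so some irreducible component $Y$ of the Zariski closure of $\Sigma$ in $\mathcal L\otimes\mathbb C$ projects dominantly onto this space. The set $\Sigma\cap Y$ is dense in $Y$. By generic smoothness, it contains a smooth point $\varphi$ of $Y$ at which the projection has a surjective differential and the rank is maximal on $Y$. The latter condition implies that every tangent vector $\psi$ to $Y$ at $\varphi$ satisfies $\psi(\ker\varphi)\subset\im\varphi$. So the maps with this property meet every coset over $\mathbb C$. Since the property is given by linear equations over $\F$, the same is true over $\F$.
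\end{proof}

A \textit{slice} of a bilinear map $T:L\times M\to W$ is a subspace of the form $T(l,M)$ or $T(L,m)$, where $l\in L$ and $m\in M$.

\begin{lem}\label{lemslice}
Let $T:L\times M\to W$ be a bilinear map of finite-dimensional $\F$-spaces whose values span $W$. If $\dim W<\kappa(\kappa+1)/2$ for a positive integer $\kappa$, then $W$ is a sum of at most $\kappa$ slices.
\end{lem}

\begin{proof}
We use induction on $\kappa$, the case $\kappa=1$ being trivial. If some slice has dimension at least $\kappa$, we pass to the quotient of $W$ by this slice and apply the induction hypothesis. Otherwise, Lemma~\ref{lemFl} with $\mathcal N=0$ gives $l\in L$ and a subspace $M_0\subset M$ of codimension at most $\kappa-1$ such that $T(L,M_0)\subset T(l,M)$. Then $W$ is the sum of $T(l,M)$ and the slices $T(L,m)$, where $m$ runs over a basis of a complement of $M_0$.
\end{proof}

Now we can prove item (I) of Theorem~\ref{thmain}. Let $A=\sum_{i=1}^r b_ic_i^\top$ with nonnegative real vectors $b_i,c_i$. Since $\rank(A)=r$, these vectors belong to the real column space and the real row space of $A$, respectively. We define $L_i$ as the set of vectors in the column space of $A$ over $\F$ that vanish wherever $b_i$ does, and we define $M_i$ in the same way from $c_i$ and the row space. These spaces are given by linear equations over $\F$, so $b_i\in L_i\otimes\R$ and $c_i\in M_i\otimes\R$. Therefore, $A$ belongs to $\mathcal E_r$, where
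$$\mathcal E_i=L_1\otimes M_1+\ldots+L_i\otimes M_i .$$
The numbers $w_i=\dim(\mathcal E_i/\mathcal E_{i-1})$ add up to at most $r^2$. We apply Lemma~\ref{lemslice} to the maps $L_i\times M_i\to\mathcal E_i/\mathcal E_{i-1}$ and see that $\mathcal E_r$ is a sum of spaces of the form $l\otimes M_i$ or $L_i\otimes m$ with $l\in L_i$, $m\in M_i$, of which $\kappa_i\leqslant\sqrt{2w_i}+1$ correspond to the index $i$. We fix these spaces.

Let $b_i'\in L_i$ and $c_i'\in M_i$ tend to $b_i$ and $c_i$. The error $A-\sum b_i'c_i'^\top$ lies in $\mathcal E_r$ and tends to zero, so it is a sum of elements of the fixed spaces that also tend to zero. Each of these elements has rank at most one. Hence
$$A=\sum_{i=1}^rU_iV_i,\qquad U_i=(b_i',u_{i1},\ldots,u_{i\kappa_i}),\quad V_i=(c_i',v_{i1},\ldots,v_{i\kappa_i})^\top,$$
where, after rescaling, all the vectors $u_{ih}\in L_i$ and $v_{ih}\in M_i$ tend to zero.

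Let $C_i$ be the invertible matrix with columns $e_0-e_1-\ldots-e_{\kappa_i}$, $e_0+e_1,\ldots,e_0+e_{\kappa_i}$, where the $e_h$'s are the unit vectors. These columns add up to $(\kappa_i+1)e_0$. So the columns of $U_iC_i$ lie in $L_i$ and tend to $b_i$, and the rows of $C_i^{-1}V_i$ lie in $M_i$ and tend to $c_i/(\kappa_i+1)$. By the definition of $L_i$ and $M_i$, all these vectors are eventually nonnegative. The Cauchy--Schwarz inequality now gives
$$\rank_+(A,\F)\leqslant\sum_{i=1}^r(\kappa_i+1)\leqslant\sum_{i=1}^r\sqrt{2w_i}+2r\leqslant\sqrt2\,r^{3/2}+2r.$$

\section{Almost commuting square roots}\label{secroots}

In Sections 3--6, the field $\F$ is finitely generated, and $t$ is a sufficiently large integer. The algebraic numbers in $\F$ form a number field. We let $p_1,\ldots,p_t$ be the $t$ smallest odd primes that do not divide its discriminant, so that $p_i\leqslant t^2$. No nonempty product of distinct $p_i$'s is a square in $\F$, and therefore $\F(\sqrt{p_1},\ldots,\sqrt{p_t})$ has degree $2^t$ over $\F$. Ranks and dimensions are taken over $\F$ unless we say otherwise, and the constants in $O(\cdot)$ are absolute. When a parameter $e$ is given, $\varphi\approx\psi$ means that $\rank(\varphi-\psi)=O(e)$.

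By an \textit{operator} we mean an infinite matrix over $\F$ with finitely many nonzero entries. A \textit{representation} of a finite extension $K$ of $\F$ is an $\F$-linear multiplicative map $\rho$ from $K$ to the operators. The image of the idempotent $\rho(1)$ is a $K$-vector space, so its dimension is divisible by $[K:\F]$. We call representations $\rho,\rho'$ of $K,K'$ \textit{$e$-compatible} if $\rho(1)-\rho'(1)$ and all the commutators $[\rho(a),\rho'(b)]$ have rank at most $e$. In the next two lemmas, we assume that $L=K\otimes_\F K'$ is a field.

\begin{lem}\label{lemlin}
(a) Let $\varphi$ be an $\F$-linear map of a finite-dimensional $K$-space $V$ to itself. If $\rank[a,\varphi]\leqslant e$ for all $a\in K$, then $\rank(\varphi-\psi)\leqslant2e$ for some $K$-linear map $\psi$.

(b) Let $\sigma$ be a representation of $L$, and let $\varphi$ be an operator. If $\rank[\sigma(a),\varphi]\leqslant e$ for all $a\in K\cup K'$, then $[\sigma(a),\varphi]\approx0$ for all $a\in L$.
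\end{lem}

\begin{proof}
(a) By Lemma~\ref{lemFl}, there are subspaces $V_0,V_1$ with $\codim V_0\leqslant e$ and $\dim V_1\leqslant e$ such that $[a,\varphi]V_0\subset V_1$ for all $a$. We choose a $K$-basis of the $K$-span of $V_0$ inside $V_0$, and we take a $K$-linear map $\psi$ that agrees with $\varphi$ on this basis. Then $(\varphi-\psi)V_0\subset V_1$.

(b) Replacing $\varphi$ by $\sigma(1)\varphi\sigma(1)$ changes every commutator in question by an operator of rank $O(e)$. So, in view of (a), we can assume that $\varphi$ is a $K$-linear map of $\im\sigma(1)$. Let $(b_i)$ be a basis of $K'$ over $\F$. For $a_i\in K$, we have $[\sum a_ib_i,\varphi]=\sum a_i[b_i,\varphi]$. A minor of this matrix over $K$ that vanishes for all $a_i\in\F$ vanishes for all $a_i\in K$, so the maximal rank is attained on $K'$.
\end{proof}

\begin{lem}\label{lemglue}
If $\rho,\rho'$ are $e$-compatible, then there is a representation $\sigma$ of $L$ such that $\sigma(a)\approx\rho(a)$ for $a\in K$ and $\sigma(b)\approx\rho'(b)$ for $b\in K'$.
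\end{lem}

\begin{proof}
We write $E=\rho(1)$, $V=\im E$, $k=\dim V$, and $S(b)=E\rho'(b)|_V$. By Lemma~\ref{lemlin}(a), every $S(b)$ is within rank $2e$ of a $K$-linear map. We apply Lemma~\ref{lemFl} with $\mathcal N=\mathrm{End}_K(V)$ and $\mathcal L=\mathcal N+S(K')$. This gives subspaces $V_0,V_1\subset V$ with $\codim V_0\leqslant2e$, $\dim V_1\leqslant 2e$, and maps $T(b)\in\mathrm{End}_K(V)$ such that
$$(T(b)-S(b))V_0\subset V_1\quad\text{for all }b\in K'.$$
By choosing $T$ on a basis of $K'$, we make it $\F$-linear in $b$. Note that $T(1)$ is within rank $5e$ of the identity of $V$.

Consider the map $\Phi:K'\otimes V\to\mathrm{Hom}_\F(K',V)$ defined by $\Phi(b\otimes v)(b')=T(b'b)v$. It is $L$-linear if $K$ acts through $V$ and $K'$ acts by multiplication on $K'$. For $\F$-subspaces $U_0,U_1\subset V$, we denote by $W(U_0,U_1)$ the image of $\Phi(K'\otimes U_0)$ in $\mathrm{Hom}_\F(K',V/U_1)$, and we set
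$$\Psi(U_0,U_1)=\dim W(U_0,U_1)+2\codim U_0+2\dim U_1.$$
The first summand equals $\dim\big(\Phi(K'\otimes U_0)+\mathrm{Hom}(K',U_1)\big)-\dim\mathrm{Hom}(K',U_1)$, so the formula for the dimension of a sum of subspaces gives
$$\Psi(U_0+U_0',U_1+U_1')+\Psi(U_0\cap U_0',U_1\cap U_1')\leqslant\Psi(U_0,U_1)+\Psi(U_0',U_1').$$
Thus the sum of two minimizers of $\Psi$ is a minimizer, and we let $(U_0,U_1)$ be the largest one. Since $\Psi(aU_0,aU_1)=\Psi(U_0,U_1)$ for nonzero $a\in K$, both $U_0$ and $U_1$ are $K$-subspaces. Therefore, $W=W(U_0,U_1)$ is an $L$-vector space.

For the pair $(V_0,V_1)$, we can replace $T(b'b)$ by $E\rho'(b')\rho'(b)$ in the definition of $\Phi$. The resulting map factors through $\im\rho'(1)$, so $\Psi(V_0,V_1)\leqslant k+9e$. On the other hand, let $d=\codim U_0+\dim U_1$. Taking $b=b'=1$, we see that $\dim W\geqslant k-5e-d$. Since $\dim W+2d\leqslant k+9e$, we get $d\leqslant14e$.

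Let $\iota:V\to W$ be an $\F$-linear extension of the map $v\mapsto\Phi(1\otimes v)$ from $U_0$. Let $\pi:W\to V$ be an $\F$-linear lift of the evaluation at $b'=1$, which takes values in $V/U_1$. For $a\in K$ and $b\in K'$, the maps $\pi ab\iota$ and $aT(b)$ agree on $U_0$ modulo $U_1$. Replacing $\iota$ by $\iota E$, we obtain
$$\pi a\iota\approx\rho(a),\qquad \pi b\iota\approx E\rho'(b)E\approx\rho'(b).$$
In particular, $\pi\iota\approx E$. So $\im\iota$ has codimension $O(e)$ in $W$, and $(1-\iota\pi)\iota\approx0$, which gives $1-\iota\pi\approx0$. We write $1-\iota\pi=\iota'\pi'$, where $\pi'$ maps $W$ to the span of $O(e)$ coordinate vectors not involved in $E$, and $\iota'$ vanishes on all other coordinate vectors. Then $(\iota+\iota')(\pi+\pi')=1$, and $\sigma(c)=(\pi+\pi')c(\iota+\iota')$ is a desired representation.
\end{proof}

\begin{lem}\label{lemroots}
There is an absolute constant $c_0$ with the following property. Let $T_1,\ldots,T_t$ be $k\times k$ matrices over $\F$, where $k\geqslant1$. If all the matrices $T_i^2-p_i$ and $[T_i,T_l]$ have rank at most $kt^{-c_0}$, then $k\geqslant2^{t-1}$.
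\end{lem}

\begin{proof}
We set $e=kt^{-c_0}$, and we let $E_i$ be a projection of $\F^k$ onto the $T_i$-invariant subspace $\ker(T_i^2-p_i)$. The rule $1\mapsto E_i$, $\sqrt{p_i}\mapsto T_iE_i$ defines a representation of $\F(\sqrt{p_i})$, and these $t$ representations are pairwise $O(e)$-compatible. We split them into pairs, possibly leaving one unpaired, and apply Lemma~\ref{lemglue} to every pair. By Lemma~\ref{lemlin}(b), used once for each argument of the commutator, the new representations are again pairwise $O(e)$-compatible.

We repeat this procedure, losing an absolute constant factor in every round. After $\lceil\log_2t\rceil$ rounds, we get a representation $\sigma$ of $\F(\sqrt{p_1},\ldots,\sqrt{p_t})$ such that $\sigma(1)$ is within rank $t^{O(1)}e$ of the identity of $\F^k$. If $c_0$ is large, then the rank of $\sigma(1)$ lies between $k/2$ and $3k/2$, and it is divisible by $2^t$.
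\end{proof}

\section{The matrices $X_j$}

We set $\varepsilon=t^{-c_0-3}$ and $q=\lceil t^2/\varepsilon^2\rceil$. Let $G=\{0,1\}^t$ with addition modulo two, and let $\alpha(g)=\prod_i p_i^{g_i/2}$ for $g\in G$. We write $\Omega=G^q$, and we consider the rank-one matrices
$$M_j(x,y)=\alpha(x_j)\alpha(y_j),\qquad x,y\in\Omega,\quad j\in\{1,\ldots,q\}.$$
The ratio $M_j(x,y)/M_l(x,y)$ is rational whenever $x_j+y_j=x_l+y_l$. We show that matrices of small rank over $\F$ cannot reproduce these ratios.

\begin{lem}\label{lemX}
Let $X_1,\ldots,X_q$ be $\Omega\times\Omega$ matrices over $\F$ with no zeros on the diagonal. Assume that
\begin{equation}\label{eqX}
\frac{X_j(x,y)}{M_j(x,y)}=\frac{X_l(x,y)}{M_l(x,y)}\quad\text{whenever}\quad x_j+y_j=x_l+y_l.
\end{equation}
Then some $X_j$ has rank at least $2^{t-1}$.
\end{lem}

\begin{proof}
\textit{Step 1: removing rare rows and columns.} We can assume that all the ranks are at most $k=2^t$, so $X_j(x,y)=\langle f_j(x),h_j(y)\rangle$ with vectors in $\F^k$. Let $\delta=1/(4qk)$. We start with $\A=\Omega$, and as long as the span of some set $f_j(\A)$ can be made smaller by removing at most $\delta|\Omega|$ elements of $\A$, we remove them. This happens at most $qk$ times, so in the end $|\A|\geqslant3|\Omega|/4$. We construct $\B$ from the $h_j$'s in the same way. Since $\A\cap\B$ is nonempty, every $X_j$ is nonzero on $\A\times\B$.

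Let $V_j\neq0$ be the quotient of the span of $f_j(\A)$ by the vectors orthogonal to $h_j(\B)$. From now on, we regard $f_j(x)$ with $x\in\A$ as an element of $V_j$, and $h_j(y)$ with $y\in\B$ as an element of $V_j^*$. Every proper subspace of $V_j$ misses $f_j(x)$ for more than $\delta|\Omega|$ elements $x\in\A$, and the same holds for $V_j^*$, $h_j$ and $\B$.

\textit{Step 2: fixing two differences.} We fix $j$, choose distinct indices $l,n\neq j$ and elements $g,g'\in G$ uniformly at random, and set
$$D=D(l,n,g,g')=\mathrm{span}\{f_j(x):\ x\in\A,\ x_j+x_l=g,\ x_j+x_n=g'\}.$$
We claim that $\E\dim D\geqslant(1-\varepsilon)\dim V_j$. Let $U\subset V_j$ be a subspace of largest dimension among those that maximize $\E\dim(D\cap U)-(1-\varepsilon)\dim U$. If $U=V_j$, the claim follows by comparison with the zero subspace. Otherwise, let $\overline D$ be the image of $D$ in $V_j/U$. For every nonzero subspace $Y=U'/U$, we have
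\begin{equation}\label{eqY}
\E\dim(\overline D\cap Y)=\E\dim(D\cap U')-\E\dim(D\cap U)<(1-\varepsilon)\dim Y.
\end{equation}

Now let $x$ be uniform in $\Omega$, so the elements $x_j+x_l$ with $l\neq j$ are independent and uniform. We start with $Y=V_j/U$ and make $\lfloor\varepsilon(q-1)/8\rfloor$ steps. In each step, we choose two indices $l,n\neq j$ not used before and intersect $Y$ with $\overline D(l,n,x_j+x_l,x_j+x_n)$. The fraction of pairs $(l,n)$ that contain a used index never exceeds $\varepsilon/2$. So, by~\eqref{eqY}, we can choose the pair so that the expected dimension of $Y$ gets multiplied by at most $1-\varepsilon/2$. By the choice of $q$, the final $Y$ is nonzero with probability at most $k\exp(-t^2/17)<\delta$. If $x\in\A$, then the final $Y$ contains the image of $f_j(x)$. Hence $U$ misses $f_j(x)$ for fewer than $\delta|\Omega|$ elements of $\A$, which contradicts Step~1. This proves the claim, and the same argument applies to $h_j$ and $\B$.

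\textit{Step 3: the square roots.} Let $\Gamma$ be the multiplicative group of the numbers $c\,\alpha(g)$ with $c\in\F\setminus\{0\}$, $g\in G$, and let $[c\,\alpha(g)]=g$. We set $\theta_0=1$ and $\theta_i=\sqrt{p_i}$. By Step~2 and averaging, there are three indices, which we rename $1,2,3$, and elements $\gamma,\gamma'\in\Gamma$ with the following property. For all $i,l\in\{0,\ldots,t\}$ and $j\in\{1,2,3\}$, the vectors $f_j(x)$ with $x\in\A$ and
\begin{equation}\label{eqdiff}
x_1+x_2=[\gamma\theta_i],\qquad x_2+x_3=[\gamma'\theta_l]
\end{equation}
span a subspace of codimension at most
$$e=6(t+1)^2\varepsilon\max(\dim V_1,\dim V_2,\dim V_3),$$
and so do the vectors $h_j(x)$ with $x\in\B$ satisfying~\eqref{eqdiff}.

For $1\leqslant j<n\leqslant3$ and $\lambda\in\Gamma$, we define $R_{jn}(\lambda)\subset V_j\oplus V_n$ as the span of the pairs
$$\Big(f_j(x),\ \frac{\lambda\,\alpha(x_j)}{\alpha(x_n)}f_n(x)\Big),\qquad x\in\A,\quad x_j+x_n=[\lambda];$$
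note that the coefficient lies in $\F$. We choose a linear map $T_{jn}(\lambda):V_j\to V_n$ such that $(v,T_{jn}(\lambda)v)\in R_{jn}(\lambda)$ for all $v$ in the first projection of $R_{jn}(\lambda)$. We can do this so that $T_{jn}(c\lambda)=cT_{jn}(\lambda)$ for nonzero $c\in\F$. By~\eqref{eqX}, every $(v,v')\in R_{jn}(\lambda)$ satisfies
$$\langle v,h_j(y)\rangle=\frac{\alpha(y_j)}{\lambda\,\alpha(y_n)}\langle v',h_n(y)\rangle\quad\text{for all }y\in\B\text{ with }y_j+y_n=[\lambda].$$
Let $R$ be one of $R_{12}(\gamma\theta_i)$, $R_{23}(\gamma'\theta_l)$, $R_{13}(\gamma\gamma'\theta_i\theta_l)$. Then both projections of $R$ have codimension at most $e$, and the last formula shows that $R$ meets each of the two summands in dimension at most $e$. So the corresponding map $T$ has kernel and cokernel of dimension at most $2e$, and the vectors $v'-Tv$ with $(v,v')\in R$ lie in a space of dimension at most $e$.

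We write $P_i=T_{12}(\gamma\theta_i)$ and $Q_l=T_{23}(\gamma'\theta_l)$. If $x\in\A$ satisfies~\eqref{eqdiff}, then any two of the vectors
$$f_1(x),\qquad\frac{\gamma\theta_i\,\alpha(x_1)}{\alpha(x_2)}f_2(x),\qquad\frac{\gamma\gamma'\theta_i\theta_l\,\alpha(x_1)}{\alpha(x_3)}f_3(x)$$
form a pair in the corresponding space $R$. Therefore, $Q_lP_i-T_{13}(\gamma\gamma'\theta_i\theta_l)$ sends all these $f_1(x)$ into a space of dimension at most $3e$, and it has rank at most $4e$. It follows that
$$Q_lP_i\approx Q_iP_l\quad(0\leqslant i,l\leqslant t),\qquad Q_iP_i\approx p_iQ_0P_0\quad(1\leqslant i\leqslant t).$$
Since $P_0$ has a cokernel of dimension $O(e)$, there are maps $T_i:V_1\to V_1$ with $P_0T_i\approx P_i$. We have
$$Q_0P_0T_lT_i\approx Q_0P_lT_i\approx Q_lP_0T_i\approx Q_lP_i.$$
The kernel of $Q_0P_0$ has dimension $O(e)$, so $T_lT_i\approx T_iT_l$ and $T_i^2\approx p_i$. Finally, the dimensions of $V_1,V_2,V_3$ differ by $O(e)$, so $e=O(t^{-c_0-1})\dim V_1$. Lemma~\ref{lemroots} gives $\dim V_1\geqslant2^{t-1}$.
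\end{proof}

\section{The matrix $B$}\label{secB}

Let $\Z$ be a set of positions in a matrix. A \textit{$\Z$-decomposition} of this matrix is a representation of it as a sum of rank-one matrices, of arbitrary signs, each of which vanishes on $\Z$. We write $\mathcal K=\Q(\sqrt{p_1},\ldots,\sqrt{p_t})$. This section is devoted to the following statement.

\begin{lem}\label{lemB}
There are an integer matrix $B$ and a set $\Z$ of its positions such that $B$ has a $\Z$-decomposition over $\mathcal K$ with $t^{O(1)}$ terms, while every $\Z$-decomposition of $B$ over $\F$ has at least $2^{t-1}$ terms.
\end{lem}

\subsection*{A linear system} We first express~\eqref{eqX} by a short list of equations
$$\tau:\qquad\sum\nolimits_j\ell_{\tau j}X_j=\beta_\tau .$$
Every equation is declared \textit{active} at certain pairs $(x,y)\in\Omega\times\Omega$. A \textit{solution} is a family of $\Omega\times\Omega$ matrices $X_j$ whose $(x,y)$ entries satisfy all the equations active at $(x,y)$, for every $(x,y)$.

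We put $x_0=y_0=0$, so that $M_0=1$, and we take unknowns $X_0,\ldots,X_q$ with the equation $X_0=1$, which is active everywhere. For $0\leqslant j<l\leqslant q$, we add unknowns $X_{jl}^1,\ldots,X_{jl}^{t-1}$, and we write $X_{jl}^0=X_j$, $X_{jl}^t=X_l$. Let $n_i=x_{li}+y_{li}-x_{ji}-y_{ji}$, computed in the integers from the $i$th bits of $x_l,y_l,x_j,y_j$. For $1\leqslant i\leqslant t$ and $\nu\in\{-1,0,1\}$, we add the equation
$$X_{jl}^i=p_i^{\nu}X_{jl}^{i-1},\qquad\text{active if and only if }n_i=2\nu.$$
Finally, for every unknown $X$ we add an unknown $\overline X$ and the equation $X+\overline X=0$, active everywhere. This allows us to rewrite all the equations with nonnegative integer coefficients. From now on, $j$ runs over all the unknowns. The system has the following properties.

\smallskip

\noindent (S1) The sum of all $\ell_{\tau j}$ is $t^{O(1)}$. For every $j$, there is an equation $\tau_j$ that is active everywhere and has $\ell_{\tau_jj}=1$.

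\noindent (S2) The pairs at which a given equation is inactive form a disjoint union of at most $16$ combinatorial rectangles.

\noindent (S3) There is a solution consisting of rank-one matrices over $\mathcal K$.

\noindent (S4) Every solution over $\F$ contains a matrix of rank at least $2^{t-1}$.

\smallskip

Indeed, (S1) and (S2) are clear, and (S3) holds with $X_{jl}^i=M_j\,p_1^{n_1/2}\cdots p_i^{n_i/2}$. If $x_j+y_j=x_l+y_l$ in $G$, then all the $n_i$'s are even, so every solution satisfies~\eqref{eqX} for $0\leqslant j<l\leqslant q$. The case $j=0$ gives $X_l(x,x)=M_l(x,x)\neq0$, and (S4) follows from Lemma~\ref{lemX}.

\subsection*{A network} In the rest of this section, $e=tq+t+2$. A \textit{crossbar} of order $n$ is a directed $n\times n$ grid formed by $n$ horizontal paths (the rows) and $n$ vertical paths (the columns). Every row begins with an \textit{input} edge and stops at its last crossing. Every column starts at its first crossing and ends with an \textit{output} edge. The other edges are \textit{inner}. Any matching of inputs to outputs is realized by edge-disjoint paths, each of which follows a row and then a column.

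For every unknown $j$, we take a \textit{cable}, which is a chain of $3e+2$ crossbars of order $4e\sum_\tau\ell_{\tau j}$ where the outputs of each crossbar are the inputs of the next. The edges carry Boolean variables. For every equation $\tau$, we introduce \textit{sources} $u_{\tau1},\ldots,u_{\tau,4e}$ and \textit{sinks} $\bar u_{\tau1},\ldots,\bar u_{\tau,4e}$. In the $j$th cable, each $u_{\tau i}$ is placed on $\ell_{\tau j}$ inputs of the first crossbar, and each $\bar u_{\tau i}$ is placed on $\ell_{\tau j}$ outputs of the last one, with one variable per edge. Every other edge gets a variable of its own. The variables on the inputs of the last crossbar are the \textit{gates} of the cable. The total number of variables is $s=t^{O(1)}$, and we denote their values by $z\in\{0,1\}^s$. All polynomials in $z$ are taken to be multilinear.

For a crossing $v$, let $\exc_v(z)$ be the sum over the incoming edges minus the sum over the outgoing ones; it depends on at most four variables. We set
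$$\Delta_\tau(z)=\sum\nolimits_i(u_{\tau i}-\bar u_{\tau i}),\qquad\Theta(z)=\sum\nolimits_\tau\beta_\tau\Delta_\tau(z).$$
The sum of $\exc_v$ over the $j$th cable is $\sum_\tau\ell_{\tau j}\Delta_\tau$. So, for any numbers $X_j$, we have
\begin{equation}\label{eqTheta}
\Theta=\sum_j\ \sum_{v\text{ in cable }j}X_j\exc_v\ +\ \sum_\tau\Big(\beta_\tau-\sum_j\ell_{\tau j}X_j\Big)\Delta_\tau .
\end{equation}
Let $Z_\tau$ be the set of all $z$ in which every $\exc_v$ is zero and the sources and sinks of all equations other than $\tau$ are zero. We say that a set $I$ of at most $e$ variables \textit{guards a polynomial $f$ for $\tau$} if $f(z)=0$ whenever $z$ agrees on $I$ with some element of $Z_\tau$.

\begin{lem}\label{lemnet}
There are linear functionals $D_\tau$ and $\Lambda_{j,I}$ on the polynomials over $\F$ of degree at most $e$ such that

\noindent (a) $D_\tau(\Theta)=\beta_\tau$;

\noindent (b) if $I$ guards $f$ for $\tau$, then $D_\tau(f)=\sum_j\ell_{\tau j}\Lambda_{j,I}(f)$;

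\noindent (c) if both $I$ and $I'$ guard $f$ for $\tau_j$, then $\Lambda_{j,I}(f)=\Lambda_{j,I'}(f)$.
\end{lem}

\begin{proof}
For $c\in\{0,\ldots,3e\}$, we define a random \textit{$\tau$-test} $z$ as follows. We set $c$ randomly chosen sources of $\tau$ to one. In every cable, we route the resulting ones through the first $3e+1$ crossbars according to independent uniformly random perfect matchings, and we stop at the gates. All other variables are zero. Once the matchings are fixed, every variable either is zero or equals a source of $\tau$. So, for $\deg f\leqslant3e$, the expectation $\E_cf$ is a polynomial in $c$ of degree at most $\deg f$. We define $D_\tau(f)$ as the derivative of this polynomial at $c=0$. Since $\Theta=\beta_\tau c$ on every test, we get (a).

Let $\mu$ be a monomial of degree at most $3e$ that contains a gate of the $j$th cable. We claim that
\begin{equation}\label{eqmu}
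D_\tau(\mu)=\ell_{\tau j}D_{\tau_j}(\mu),
\end{equation}
and that $D_\tau(\mu)=0$ if $\mu$ also contains a gate of another cable. We can assume that $\mu$ has no variable located after the gates, since otherwise it vanishes on all tests. One of the first $3e+1$ crossbars of the $j$th cable has no inner variable in $\mu$. We write $\mu=\mu'\mu''$, where $\mu''\neq1$ consists of the variables of this cable located at or after the outputs of that crossbar. The outputs that carry ones form a uniformly random set of size $\ell_{\tau j}c$, independent of the value of $\mu'$. Hence $\E_c\mu=\E_c\mu'\cdot g(\ell_{\tau j}c)$, where $g$ is a polynomial of degree at most $\deg\mu''$ that does not depend on $\tau$ and has $g(0)=0$. We get $D_\tau(\mu)=\ell_{\tau j}\,g'(0)\,\mu'(0,\ldots,0)$, which proves both claims.

Given $I$, let $o_j^I$ be the disjunction of those gates of the $j$th cable whose rows in the last crossbar, input edge included, carry a variable of $I$. Let $o^I$ be the disjunction of all the $o_j^I$. These are polynomials of degree at most $e$, and we set
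$$\Lambda_{j,I}(f)=D_{\tau_j}(fo_j^I).$$

Consider a $\tau$-test $z$ with $o^I(z)=0$. At least $3e\geqslant c$ sinks of $\tau$ are such that the columns ending in them carry no variable of $I$. We set $c$ of these sinks to one and, in every cable, route the ones from the gates to these sinks. This gives an element of $Z_\tau$ that agrees with $z$ on $I$. So, if $I$ guards $f$ for $\tau$, then $f=fo^I$ on all $\tau$-tests. Every monomial of $o^I-\sum_jo_j^I$ contains gates of two cables, so $D_\tau(f)=\sum_jD_\tau(fo_j^I)$, and~\eqref{eqmu} gives (b).

Similarly, every monomial of $o_j^I(o^{I'}-o_j^{I'})$ contains gates of two cables. Under the assumption of (c), we get
$$\Lambda_{j,I}(f)=D_{\tau_j}(fo_j^Io^{I'})=D_{\tau_j}(fo_j^Io_j^{I'}),$$
and the last expression is symmetric in $I$ and $I'$.
\end{proof}

\subsection*{The construction} We set $m=s^6$ and write $[m]=\{1,\ldots,m\}$. For $\xi\in\{0,1\}^{s\times m}$ and $\eta\in[m]^s$, let $\xi[\eta]=(\xi_{1\eta_1},\ldots,\xi_{s\eta_s})\in\{0,1\}^s$. The matrix $B$ has rows indexed by the pairs $(x,\xi)$ and columns indexed by the pairs $(y,\eta)$, where $x,y\in\Omega$, and its entries are $\Theta(\xi[\eta])$. A position belongs to $\Z$ if $\xi[\eta]\in Z_\tau$ for some equation $\tau$ that is active at $(x,y)$.

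To get a $\Z$-decomposition over $\mathcal K$, we substitute the solution from (S3) in~\eqref{eqTheta}. Splitting the columns according to at most four coordinates of $\eta$, we write $X_j(x,y)\exc_v(\xi[\eta])$ as a sum of at most $m^4$ rank-one matrices that vanish wherever $\exc_v(\xi[\eta])$ does. The matrix $\beta_\tau-\sum_j\ell_{\tau j}X_j(x,y)$ has rank $O(1)$ and vanishes where $\tau$ is active. By (S2), it is a sum of $O(1)$ rank-one matrices that vanish there as well. The product of any of them with a source or a sink of $\tau$, evaluated at $\xi[\eta]$, vanishes on $\Z$ and splits in the same way into at most $m$ rank-one matrices. In total, we get $t^{O(1)}$ terms.

\subsection*{The lower bound} Now we assume that
\begin{equation}\label{eqdec}
\Theta(\xi[\eta])=\sum_{k=1}^Na_k(x,\xi)\,b_k(y,\eta)
\end{equation}
is a $\Z$-decomposition over $\F$ with $N\leqslant2^t$. We are going to construct a solution over $\F$ in which all ranks are at most $N$. In view of (S4), this will prove Lemma~\ref{lemB}.

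We consider the sets $Y_{k,y}=\{\eta:b_k(y,\eta)\neq0\}$ and $Y_k=\bigcup_yY_{k,y}$, and we let $Y$ run over these $N(|\Omega|+1)\leqslant 2^e$ sets. For $I\subset[s]$, a nonempty subset of $[m]^s$ is \textit{$I$-spread} if its elements agree on $I$ and, for every $J$ disjoint from $I$, no pattern on $J$ is taken by more than an $m^{-|J|/2}$ fraction of them. An element of $Y$ is \textit{typical} if it lies in an $I$-spread subset of $Y$ with $|I|\leqslant e$.

The set $Y'$ of non-typical elements of $Y$ has size at most $m^{s-e/2}$. Indeed, if $Y'$ is nonempty, we take a maximal $I$ on which some pattern is taken by at least an $m^{-|I|/2}$ fraction of $Y'$. The elements of $Y'$ with this pattern form an $I$-spread set, so $|I|>e$, and we have $m^{-|I|/2}|Y'|\leqslant m^{s-|I|}$.

For every $Y$, every $I$ with $|I|\leqslant e$, and every pattern on $I$, we fix one $I$-spread subset $S\subset Y$ with this pattern, if there is any. We call $\xi$ \textit{good} if, for every fixed $S$, the vectors $\xi[\eta']$ with $\eta'\in S$ take all possible values outside $I$. Let $\Xi$ be the set of good $\xi$.

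\begin{lem}\label{lemgood}
No nonzero polynomial in $\xi$ of degree at most $s$ vanishes on $\Xi$.
\end{lem}

\begin{proof}
We fix $S$ and a value outside $I$, and we choose $\xi$ uniformly at random. For $\eta'\in S$, consider the event that $\xi[\eta']$ takes this value outside $I$. It says that a certain set of cells is contained in the random set of those cells $(i,a)$ where $\xi_{ia}$ equals the prescribed $i$th bit. By Janson's inequality~\cite[Theorem 2.18]{JLR}, none of these events occurs with probability at most $\exp(-\Sigma_1^2/(2\Sigma_2))$. Here $\Sigma_1$ is the sum of their probabilities, and $\Sigma_2$ is the sum of the probabilities of their intersections over the ordered pairs, equal or not, that share a cell. Since $S$ is $I$-spread,
$$\Sigma_2/\Sigma_1^2\leqslant\sum_{J\neq\varnothing}2^{|J|}m^{-|J|/2}\leqslant(1+2/s^3)^s-1\leqslant4/s^2 .$$
So $\xi\notin\Xi$ with probability at most $2^e(m+1)^s2^s\exp(-s^2/8)<2^{-s}$. It remains to recall that a nonzero multilinear polynomial of degree at most $s$ is nonzero on at least a $2^{-s}$ fraction of the cube.
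\end{proof}

\begin{lem}\label{lemlow}
Let $x\in\Omega$. For all but at most $Nm^{s-e/2}$ elements $\eta\in[m]^s$, there is a function $w:\Xi\to\F$ such that $\sum_{\xi[\eta]=z}w(\xi)=1$ for every $z\in\{0,1\}^s$, and all the functions
$$f_{k,x}(z)=\sum_{\xi\in\Xi,\ \xi[\eta]=z}w(\xi)\,a_k(x,\xi)$$
are polynomials of degree at most $e$.
\end{lem}

\begin{proof}
Let $\chi_J(z)=\prod_{i\in J}(1-2z_i)$. The conditions on $w$ form the linear system
$$\sum_\xi w(\xi)\chi_J(\xi[\eta])=\begin{cases}2^s,&J=\varnothing,\\0,&J\neq\varnothing,\end{cases}\qquad\sum_\xi w(\xi)\chi_J(\xi[\eta])a_k(x,\xi)=0\ \text{ for }|J|>e.$$
If it has no solution, then we have an identity
$$\sum_Jc_J\,\chi_J(\xi[\eta])=\sum_{|J|>e}\sum_kc_{J,k}\,\chi_J(\xi[\eta])\,a_k(x,\xi)$$
on $\Xi$ with $c_\varnothing\neq0$. We multiply it by $\chi_{[s]}(\xi[\eta])$, which replaces every $J$ by its complement. The left-hand side becomes a polynomial in $\xi$ of degree $s$ whose only monomial of this degree is $\xi_{1\eta_1}\cdots\xi_{s\eta_s}$. By Lemma~\ref{lemgood}, such functions are linearly independent on $\Xi$ for different $\eta$. The right-hand side becomes a combination of products of some $a_k(x,\xi)$ and fewer than $s-e$ factors $1-2\xi_{ia}$ with distinct $i$. The number of all these products is
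\[N\sum_{i>e}\binom si m^{s-i}\leqslant Nm^s\sum_{i>e}(s/m)^i\leqslant Nm^{s-e/2}.\qedhere\]
\end{proof}

We have $N(2|\Omega|+1)<2^e\leqslant m^{e/2}$. So we can fix an $\eta$ that is typical in every $Y$ containing it and satisfies the conclusion of Lemma~\ref{lemlow} for every $x$. We discard the indices $k$ with $\eta\notin Y_k$. Summing~\eqref{eqdec} with the weights $w$, we get
\begin{equation}\label{eqlow}
\Theta=\sum\nolimits_kb_k(y,\eta)f_{k,x}\qquad\text{for all }x,y\in\Omega.
\end{equation}

If $b_k(y,\eta)\neq0$, let $I_{k,y}$ be a set witnessing that $\eta$ is typical in $Y_{k,y}$. Then $I_{k,y}$ guards $f_{k,x}$ for every $\tau$ active at $(x,y)$. Indeed, let $z$ agree with $z'\in Z_\tau$ on $I_{k,y}$, and let $\xi\in\Xi$ satisfy $\xi[\eta]=z$. Since $\xi$ is good, we have $\xi[\eta']=z'$ for some $\eta'\in Y_{k,y}$. The position $((x,\xi),(y,\eta'))$ lies in $\Z$, so $a_k(x,\xi)=0$, and therefore $f_{k,x}(z)=0$. Similarly, let $I_k$ witness that $\eta$ is typical in $Y_k$. Since the equations $\tau_j$ are active everywhere, the same argument shows that $I_k$ guards $f_{k,x}$ for every $\tau_j$ and every $x$.

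The set $I_k$ does not depend on $y$, so the matrices
$$X_j(x,y)=\sum\nolimits_k\Lambda_{j,I_k}(f_{k,x})\,b_k(y,\eta)$$
have rank at most $N$. By Lemma~\ref{lemnet}(c), we can replace $I_k$ by $I_{k,y}$ in every term with $b_k(y,\eta)\neq0$. If $\tau$ is active at $(x,y)$, then Lemma~\ref{lemnet} and~\eqref{eqlow} give
$$\sum\nolimits_j\ell_{\tau j}X_j(x,y)=\sum\nolimits_kb_k(y,\eta)D_\tau(f_{k,x})=D_\tau(\Theta)=\beta_\tau .$$
So the $X_j$'s form a solution, and Lemma~\ref{lemB} is proved.

\section{The matrix $A$}

We need many copies of $B$ that share their row and column spaces but cannot share many terms of a decomposition. They are kept apart by the following matrix.

\begin{lem}\label{lemH}
For every $n\geqslant2$, there is an integer $n\times n$ matrix $H$ of rank $O(\log^6n)$ that has no zeros on the diagonal but has a zero in every principal submatrix of order $\omega$, where $\omega=O(\log^2n)$.
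\end{lem}

\begin{proof}
We set $\lambda=2\lceil\log_2(32n)\rceil$, $s=\lambda^2$, $\omega=Cs$ and $m=2s\omega$, where $C$ is a large absolute integer. For $a\in[4n]$, we choose $\xi^a\in\{-1,1\}^{s\times m}$ and $\eta^a\in[m]^s$ independently and uniformly. We define $H(a,b)$ as the sum of the entries of $\xi^a$ in the cells $(i,\eta_i^b)$, $i\in[s]$. This matrix has rank at most $sm$.

Consider a fixed set of $\omega$ indices. We call an index $b$ in it \textit{bad} if at least $\lambda$ of its $s$ cells are also cells of smaller indices in the set. Given the cells of the smaller indices, this has probability at most $\binom s\lambda(\omega/m)^\lambda\leqslant2^{-\lambda}$. So at least half of the indices are bad with probability at most $2^\omega2^{-\lambda\omega/2}$.

Now we fix the $\eta^b$'s so that fewer than half of the indices are bad, and we reveal the entries of each row of the principal submatrix in order. If $b$ is not bad, the signs already revealed contribute less than $\lambda=\sqrt s$ to $H(a,b)$ in absolute value, and more than $s-\lambda$ signs are new. Since $s$ is even, $H(a,b)$ vanishes with conditional probability at least $c_1/\lambda$, where $c_1>0$ is absolute. So the submatrix has no zeros with probability at most $\exp(-c_1\omega^2/(2\lambda))$, which is at most $2^{-\lambda\omega/2}$ if $C$ is large.

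Thus a principal submatrix of order $\omega$ without zeros exists with probability at most $(4n)^\omega2^{\omega+1}2^{-\lambda\omega/2}<1/3$. Every diagonal entry vanishes with probability at most $1/2$, so more than $3n$ of them vanish with probability at most $2/3$. We take an outcome in which neither event occurs and keep $n$ indices with nonzero diagonal entries.
\end{proof}

The next lemma makes the conventional and nonnegative ranks equal.

\begin{lem}\label{lemexact}
Let $A_0=UV$ be a rational matrix, where $U,V$ are nonnegative real matrices with inner dimension $w$. Assume that the columns of $U$ lie in the real span of $d$ rational vectors, and that the same holds for the rows of $V$. Then $A_0$ is a submatrix of a nonnegative rational matrix $A$ with $\rank(A)=\rank_+(A,\R)\leqslant w+2d+2$.
\end{lem}

\begin{proof}
After we add the all-ones vector, each of the two spans has a basis of nonnegative rational vectors. We append the first basis to $U$ as columns, together with zero rows in $V$. We append the second basis to $V$ as rows, together with zero columns in $U$. Now $A_0=UV$ has inner dimension $r\leqslant w+2d+2$, and
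$$U=U_0\pi,\qquad V=\iota V_0,$$
where $U_0,V_0$ are rational, $U_0,\iota$ have independent columns, and $\pi,V_0$ have independent rows. The equality $A_0=U_0(\pi\iota)V_0$ shows that $\pi\iota$ is rational. The vectors $v$ for which $\pi v$ is rational span $\R^r$, so we can use them to complete the columns of $\iota$ to an invertible matrix $C$. Then $UC$ and $C^{-1}V$ are rational.

The row vectors $u$ for which $uC$ is rational are dense in $\R^r$. We append to $U$ some $r$ of them that are positive and linearly independent. Similarly, we append to $V$ some $r$ positive independent columns $v$ for which $C^{-1}v$ is rational. The product of the resulting matrices is rational and has rank $r$.
\end{proof}

We are ready to prove item (II) of Theorem~\ref{thmain}. Let $B=\sum_{h=1}^wu_hv_h^\top$ be the $\Z$-decomposition from Lemma~\ref{lemB}, where $w=t^{O(1)}$ and the vectors have entries in $\mathcal K$. We take $H$ from Lemma~\ref{lemH} with $n=2^t$, and we consider the Kronecker product $B'=H\otimes H\otimes B$. Its block with the row index $(a,b)$ and the column index $(a',b')$ is $H(a,a')H(b,b')B$. Let $\Z'$ consist of the copies of $\Z$ in all blocks and of all positions in the blocks with $H(a,a')H(b,b')=0$.

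If a rank-one matrix vanishes on $\Z'$ and is nonzero in the diagonal blocks $(a,b)$ and $(a',b')$, then $H(a,a')H(b,b')\neq0$. So it is nonzero in at most $\omega^2$ diagonal blocks. Each of the $n^2$ diagonal blocks is a nonzero multiple of $B$. By Lemma~\ref{lemB}, every $\Z'$-decomposition of $B'$ over $\F$ has at least $n^22^{t-1}/\omega^2$ terms.

On the other hand, we can split the first factor $H$ into its rows $H_{a*}$ and the second one into its columns $H_{*b}$. This gives the $\Z'$-decomposition
\begin{equation}\label{eqpack}
B'=\sum_{a,b,h}(e_a\otimes H_{*b}\otimes u_h)(H_{a*}^\top\otimes e_b\otimes v_h)^\top
\end{equation}
with $n^2w$ terms, where $e_a,e_b$ are unit vectors. Every $u_h$ lies in the real span of $[\mathcal K:\Q]=2^t$ rational vectors. So the left factors in~\eqref{eqpack} lie in the span of $n\cdot\rank(H)\cdot2^tw=4^tt^{O(1)}$ rational vectors, and the same holds for the right factors.

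For every term $uv^\top$ in~\eqref{eqpack}, let $\hat u,\hat v$ be the indicator vectors of the supports of $u,v$, multiplied by an integer exceeding the absolute values of all their entries. We define
$$A_0=B'+\sum\hat u\hat v^\top=\frac12\sum\Big((\hat u+u)(\hat v+v)^\top+(\hat u-u)(\hat v-v)^\top\Big).$$
This is an integer matrix that vanishes on $\Z'$, and the right-hand side is a nonnegative factorization of it. By Lemma~\ref{lemexact}, $A_0$ is a submatrix of a nonnegative rational matrix $A$ with
$$\rank(A)=\rank_+(A,\R)\leqslant4^tt^{c_2},$$
where $c_2$ is absolute. Every nonnegative factorization of $A_0$ is a $\Z'$-decomposition. Subtracting the $n^2w$ matrices $\hat u\hat v^\top$ from it, we get a $\Z'$-decomposition of $B'$. Therefore,
$$\rank_+(A,\F)\geqslant\rank_+(A_0,\F)\geqslant n^22^{t-1}/\omega^2-n^2w\geqslant8^t/t^5.$$

Finally, given a large $r$, we take the largest $t$ with $4^tt^{c_2}\leqslant r$. We make both ranks equal to $r$ by taking the direct sum of $A$ and an identity matrix, and we clear the denominators. Since $8^t/t^5\geqslant r^{3/2}/(\log r)^{O(1)}$, the proof of Theorem~\ref{thmain} is complete.

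\section{Conclusion}

We have shown that, over a finitely generated field $\F\subset\R$, the largest value of $\rank_+(A,\F)$ under the condition $\rank(A)=\rank_+(A,\R)=r$ is $r^{3/2+o(1)}$.

The result can also be put in the geometric language of~\cite{Sh1}. Let $P\subset Q\subset\R^{r-1}$ be full-dimensional polytopes with vertices in $\F^{r-1}$, and assume that a real simplex is nested between them. Then some polytope with at most $\sqrt2\,r^{3/2}+2r$ vertices, all in $\F^{r-1}$, is nested between them too. To see this, we apply Section~2 to the slack matrix of the vertices of $P$ in the facet inequalities of $Q$. The right factors constructed there are nonnegative vectors in its row space, so they correspond to points of $Q$. Conversely, for a matrix from item (II), let $P$ be the convex hull of its normalized nonzero rows, and let $Q$ be the nonnegative part of the affine hull of $P$. These rational polytopes admit a nested real simplex, but every nested polytope over $\F$ has at least $r^{3/2}/(\log r)^c$ vertices.

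Our bounds fall short of the exact order of growth. We have not tried to optimize $c$, and both Lemma~\ref{lemB} and Lemma~\ref{lemH} lose factors that we do not know how to avoid.

\begin{prob}
Does item (II) of Theorem~\ref{thmain} hold with a constant in place of $(\log r)^c$?
\end{prob}

Some assumption on the field is necessary in item (II), because $\rank_+(A,\F)=\rank_+(A,\R)$ if $\F$ is real closed~\cite{CR}. We do not know whether the exponent is $3/2$ for every field that is not real closed.

\end{document}
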